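\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{{\theta^{\star}}}
\newcommand{\bs}{b_{\star}}
\newcommand{\gm}{\gamma_{\min}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\toL}{\stackrel{\mathcal L}{\longrightarrow}}

\begin{document}

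\title[Efficiency of jump-filtered drift estimation]{A short proof of the efficiency of jump-filtered drift estimation for L\'evy-driven SDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Gloter, Loukianova and Mai that the jump-filtered maximum likelihood estimator of the drift of an ergodic L\'evy-driven SDE is consistent, asymptotically normal and efficient under high-frequency sampling. Jumps of finite and of infinite activity are treated together. The filter is controlled by one deterministic inequality, and uniformity in the parameter comes from an integration by parts in the state variable. The argument needs neither a density for the L\'evy measure nor the asymptotic theory of the continuous-time estimator. It leads to a single condition on the sampling scheme, which follows from each of the two sets of conditions in the original work.
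\end{abstract}

\maketitle

\section{Introduction}

Stochastic differential equations with jumps describe quantities, such as asset prices or membrane potentials, that combine continuous fluctuations with sudden moves. This paper is about the estimation of the parameter $\theta\in\Theta\subset\R^d$ in
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t b(\theta,X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+\int_0^t\gamma(X_{s-})\,dL_s,\qquad t\ge0 .
\end{equation}
Here $W$ is a real Brownian motion and $L$ is a pure jump L\'evy process of finite variation, with L\'evy measure $\nu$. The path is recorded at times $0=t_0\le\dots\le t_n$. The horizon $t_n$ tends to infinity and the largest step $\Delta_n$ tends to zero.

Without jumps, the discretized likelihood yields an efficient drift estimator when $n\Delta_n^3\to0$ \citep{FZ}. With jumps, one first discards the increments that exceed a threshold, as in \citet{SY}, \citet{MR} and \citet{Mai}. \citet{GLM} proved that the resulting filtered maximum likelihood estimator (FMLE) is always consistent. They also proved that it is asymptotically normal and efficient under conditions on $\Delta_n$ and $\nu$ which come arbitrarily close to $n\Delta_n^3\to0$ when $\nu$ has a bounded density. These statements are their Theorems 2, 3 and 4; all numbers refer to the arXiv version of March 2016.

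Their proof develops the asymptotic theory of the continuous-time MLE and transfers it to the FMLE. The transfer rests on two separate analyses of the filter, for finite and for infinite activity, and on approximation lemmas for stochastic integrals and Riemann sums. In infinite activity it also requires the joint law of the largest jump in a sampling interval and the sum of the others.

Later work expands the conditional moments of truncated increments, for other estimators and under further hypotheses on $\nu$. \citet{AG} use a smooth truncation and a L\'evy density, and remove the condition on the step by changing the contrast. \citet{Mies} uses a smooth truncation and symmetric jumps to estimate the drift nonparametrically. \citet{Cheng} treats a hard threshold for locally stable jumps, in a switching model with $n\Delta_n^2\to0$.

We also work with conditional moments, and we obtain the three theorems of \citet{GLM} from two observations. The first is that the filtered increment differs from the continuous increment, set to zero when a large jump occurs, by an error with an elementary pathwise bound (Lemma \ref{lem:path}). Two large jumps may cancel and pass the filter, but the error is then at most the threshold. Since the threshold times the intensity of large jumps is bounded, it is enough to count these jumps, whatever the activity of $L$. The second observation is that the contrast is linear in certain functions of the state, and that a smooth function on $\R$ is a superposition of indicators of intervals. A moment bound for one function at a time therefore gives convergence uniformly in $\theta$ (Proposition \ref{prop:filter}), with no chaining or tightness argument. Consistency and asymptotic normality then follow directly from the discrete contrast.

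The tools have earlier sources. The split into small and large jumps, and the enlargement of the filtration by $L$, are used by \citet{GLM}. Deterministic inequalities for truncated increments are familiar from volatility estimation \citep{JP}. The integration by parts is the one behind Koksma's inequality \citep{KN}, applied here to a marked empirical process in the sense of \citet{KS}. We also prove the ergodic theorem that we need. For this we combine the polynomial Lyapunov functions of \citet{Mas} and \citet{GLM} with the reflection coupling of \citet{LR} and a concave distance, following \citet{Eberle}, \citet{EGZ} and, for jumps, \citet{Majka}. No result of \citet{GLM} is used.

Section \ref{sec:model} lists the assumptions, and Section \ref{sec:main} defines the estimator and states the results. The estimates on the filter are presented in Section \ref{sec:filter}. We deduce the main results from them in Section \ref{sec:proofs} and complete their proof in Section \ref{sec:filterproofs}. Moment bounds and ergodicity are established in Section \ref{sec:aux}.

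\section{Setting, assumptions and ergodicity}\label{sec:model}

The set $\Theta$ is compact, the true value $\ts$ lies in its interior, and $X$ solves \eqref{eq:sde} with $\theta=\ts$. We have $L_t=\int_0^t\int_\R z\,\mu(ds,dz)$, where $\mu$ is a Poisson measure with intensity $ds\,\nu(dz)$. The variables $X_0$, $W$, $L$ are independent and generate the filtration $(\F_t)$. We write $b_\theta=b(\theta,\cdot)$ and $\bs=b_\ts$.

The letter $C$ denotes a constant and $R$ a function of the form $R(x)=C(1+|x|)^p$. Both may change from line to line, but they do not depend on $n$ or on time. A family $\HH$ of functions in $C^1(\R)$ is called \emph{tame} if $|f|+|f'|\le R$ for all $f\in\HH$, with the same $R$. Sums and products of tame families are tame.

\subsection{Assumptions}

\begin{assumption}[Coefficients]\label{A1}
Each of $\sigma$, $\gamma$ and $b_\theta$, $\theta\in\Theta$, is Lipschitz. There are constants $\alpha,\gm>0$ such that $\sigma^2\ge\alpha$ and $|\gamma|\ge\gm$.
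\end{assumption}

\begin{assumption}[Moments and mean reversion]\label{A2}
For every $q\ge1$, both $\int|z|^q\nu(dz)$ and $E|X_0|^q$ are finite. As $|x|\to\infty$, we have $\limsup \bs(x)/x<0$ and $|\sigma(x)|+|\gamma(x)|=o(|x|)$.
\end{assumption}

The equation then has a unique solution, which does not explode and is strong Markov \citep[Chapter 6]{App}. We denote its transition kernel by $P_t$, and by $E_x$ the expectation when $X_0=x$.

\begin{assumption}[Smoothness]\label{A3}
The function $\sigma$ is $C^1$. For each $x$, the map $\theta\mapsto b_\theta(x)$ is continuous on $\Theta$ and $C^2$ on an open ball $B\subset\Theta$ centred at $\ts$. The functions $\bs'$ and $b_\theta$, $\theta\in\Theta$, together with the entries of $\nabla_\theta b_\theta$ and $\partial^2_\theta b_\theta$, $\theta\in B$, form a tame family.
\end{assumption}

The last two assumptions involve the invariant law $\pi$ of $X$, given by Lemma \ref{lem:erg} below.

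\begin{assumption}[Identifiability]\label{A4}
If $\theta\ne\ts$, then $\pi\big((b_\theta-\bs)^2/\sigma^2\big)>0$.
\end{assumption}

\begin{assumption}[Fisher information]\label{A5}
With $g=\nabla_\theta b(\ts,\cdot)/\sigma$, the matrix $I=\pi(gg^\top)$ is invertible.
\end{assumption}

\begin{rem}
These assumptions follow from Assumptions 1, 3, 4(i) and 5 to 9 of \citet{GLM} and their standing hypothesis $\int|z|\nu(dz)<\infty$. Their Theorem 3 does not list the bound $\sigma^2\ge\alpha$, but their estimator is constructed under it and their proof uses it. We do not need a bounded transition density, a density or full support for $\nu$, an upper bound on $\gamma$, or the condition $n\Delta_n=O(t_n)$.
\end{rem}

\subsection{Moments and ergodic averages}

Put $h_i=t_i-t_{i-1}$. All that we require of the sampling times is that $\Delta_n=\max_i h_i\to0$ and $t_n\to\infty$. Let
\[
\pi_n(f)=\frac1{t_n}\sum_{i=1}^n f(X_{t_{i-1}})\,h_i .
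\]
The next lemma is proved in Section \ref{sec:aux}.

\begin{lem}\label{lem:erg}
Let Assumptions \ref{A1} to \ref{A3} hold.
\begin{enumerate}
\item[(i)] For every $q>0$, $\sup_tE_x|X_t|^q\le R(x)$. In particular $\sup_tE|X_t|^q<\infty$.
\item[(ii)] For all $t\geq0$, $\ |E_x\bs(X_t)-\bs(x)|+E_x(X_t-x)^2\le tR(x)$.
\item[(iii)] There is a unique invariant law $\pi$, and all its moments are finite. For every measurable $f$ of polynomial growth, $E|\pi_n(f)-\pi(f)|\to0$.
\end{enumerate}
\end{lem}

\section{The estimator and the main results}\label{sec:main}

\subsection{Definition of the estimator}

Write $\Delta_i^nX=X_{t_i}-X_{t_{i-1}}$, and likewise for $W$. Fix $\eps\in(0,1/2)$. The threshold and the filtered increments are
\[
v_n=\Delta_n^{1/2-\eps},\qquad Y_i=\Delta_i^nX\,\one_{|\Delta_i^nX|\le v_n}.
\]
The FMLE $\hat\theta_n$ is any measurable maximizer over $\Theta$ of
\[
\ell_n(\theta)=\sum_{i=1}^n\frac{b_\theta}{\sigma^2}(X_{t_{i-1}})\,Y_i-\frac12\sum_{i=1}^n\frac{b_\theta^2}{\sigma^2}(X_{t_{i-1}})\,h_i .
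\]
We call a jump of $L$ \emph{large} if its modulus is at least $r_n=2v_n/\gm$, and \emph{small} otherwise. The error of the filter is measured by
\[
\rho_n=\Delta_n+m_n+\Delta_n\lambda_n,\qquad\text{where}\quad m_n=\int_{|z|<r_n}|z|\,\nu(dz),\quad \lambda_n=\nu(|z|\ge r_n).
\]
Markov's inequality gives $r_n\lambda_n\le\int|z|\nu(dz)$. Hence
\begin{equation}\label{eq:markov}
v_n\lambda_n\le C .
\end{equation}
Since $\Delta_n/v_n\to0$ and $m_n\to0$, it follows that $\rho_n\to0$ for every sampling scheme.

\subsection{Main results}

\begin{thm}[Consistency]\label{thm:cons}
Under Assumptions \ref{A1} to \ref{A4}, $\hat\theta_n\toP\ts$.
\end{thm}

To define efficiency, let $P^\theta_t$ be the law of the solution of \eqref{eq:sde} on $[0,t]$. Here the law of $X_0$ is taken to be the same for all $\theta$, as it is implicitly in the likelihood of \citet{GLM}. For $u\in\R^d$ put $\theta_n=\ts+u/\sqrt{t_n}$. An estimator $T_n$ based on $(X_s)_{s\le t_n}$ is \emph{regular} if $\sqrt{t_n}(T_n-\theta_n)$ has, under $P_{t_n}^{\theta_n}$, a limit law that does not depend on $u$. It is \emph{efficient} in the sense of H\'ajek and Le Cam if it is regular and its limit law is a convolution factor of the limit law of every regular estimator.

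\begin{thm}[Asymptotic normality and efficiency]\label{thm:clt}
Let Assumptions \ref{A1} to \ref{A5} hold, and put $Z_n=t_n^{-1/2}\sum_{i=1}^n g(X_{t_{i-1}})\Delta_i^nW$. Then
\begin{equation}\label{eq:expansion}
\sqrt{t_n}\,(\hat\theta_n-\ts)=I^{-1}Z_n+O_P(\sqrt{t_n}\,\rho_n)+o_P(1).
\end{equation}
If $\sqrt{t_n}\,\rho_n\to0$, then $\sqrt{t_n}(\hat\theta_n-\ts)\toL\NN(0,I^{-1})$ and $\hat\theta_n$ is efficient.
\end{thm}

\begin{cor}[Finite and infinite activity]\label{cor:glm}
Let Assumptions \ref{A1} to \ref{A5} hold and let $n\Delta_n^3\to0$. Then $\sqrt{t_n}\,\rho_n\to0$, so that $\hat\theta_n$ is asymptotically normal and efficient, in each of the following cases:
\begin{enumerate}
\item[(i)] $\nu(\R)<\infty$ and $\sqrt{n\Delta_n}\int_{|z|<2v_n/\gm}|z|\,\nu(dz)\to0$;
\item[(ii)] $\sqrt{n\Delta_n}\,\big(\int_{|z|\le3v_n/\gm}|z|\,\nu(dz)\big)^{1-\eps/2}\to0$ and $\sqrt n\,\Delta_n^{3/2-2\eps}\,\nu(|z|\ge3v_n/\gm)^{1-\eps/2}\to0$.
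\end{enumerate}
\end{cor}

Theorem \ref{thm:cons} contains Theorem 2 of \citet{GLM}. Case (i) contains their Theorem 3, where $\gm\ge1$ by normalization and a further condition on $\nu(|z|\le2v_n)$ is imposed. Case (ii) contains their Theorem 4. Both of those theorems assume $n\Delta_n^{3-\eps}\to0$.

\begin{example}
If $\nu$ has a bounded density, then $\rho_n=O(v_n^2)$, and $n\Delta_n^{3-4\eps}\to0$ is sufficient. If $L$ is tempered stable with index $\beta\in(0,1)$, then $\rho_n=O(v_n^{1-\beta})$, and $n\Delta_n^{1+(1-\beta)(1-2\eps)}\to0$ is sufficient.
\end{example}

\section{Recovering the Euler increments via jump filtering}\label{sec:filter}

All the information that we need about the contrast is carried by $\pi_n$ and by the linear functional
\[
G_n(f)=\frac1{t_n}\sum_{i=1}^n f(X_{t_{i-1}})\big(Y_i-\bs(X_{t_{i-1}})h_i\big).
\]

\begin{prop}[jump filtering]\label{prop:filter}
Let Assumptions \ref{A1} to \ref{A3} hold.
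\begin{enumerate}
\item[(i)] For every measurable $f$ of polynomial growth,
\[
G_n(f)=\frac1{t_n}\sum_{i=1}^n(f\sigma)(X_{t_{i-1}})\,\Delta_i^nW+O_P(\rho_n)+o_P(t_n^{-1/2}).
\]
\item[(ii)] For every tame family $\HH$, $\ \sup_{f\in\HH}|G_n(f)|\toP0$ and $\sup_{f\in\HH}|\pi_n(f)-\pi(f)|\toP0$.
\end{enumerate}
\end{prop}

The proposition rests on a comparison of $Y_i$ with one step of the Euler scheme for the equation without jumps. This comparison is proved in Section \ref{sec:filterproofs}.

\begin{lem}[one-step error]\label{lem:step}
Let Assumptions \ref{A1} to \ref{A3} hold, and put $\eta_i=Y_i-\bs(X_{t_{i-1}})h_i-\sigma(X_{t_{i-1}})\Delta_i^nW$. For $n$ large and all $i\le n$,
\[
\big|E[\eta_i\mid\F_{t_{i-1}}]\big|+E[\eta_i^2\mid\F_{t_{i-1}}]\le R(X_{t_{i-1}})\,h_i\,\rho_n .
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:filter}]
Let $\|f\|=\sup_t(Ef(X_t)^4)^{1/4}$. Split $\eta_i$ into its conditional mean and a martingale difference. By Lemma \ref{lem:step}, the orthogonality of martingale differences, H\"older's inequality and Lemma \ref{lem:erg}(i),
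\[
E\Big|\frac1{t_n}\sum_{i=1}^nf(X_{t_{i-1}})\eta_i\Big|\le C\|f\|\big(\rho_n+\sqrt{\rho_n/t_n}\big).
\]
This proves (i). The Brownian term in (i) has $L^2$ norm at most $C\|f\|t_n^{-1/2}$, so we also have
\begin{equation}\label{eq:single}
E|G_n(f)|\le C\|f\|\big(\rho_n+t_n^{-1/2}\big).
\end{equation}

For (ii), let $\chi_y(x)=\one_{0<y\le x}-\one_{x\le y<0}$. Every $f\in C^1(\R)$ satisfies $f(x)=f(0)+\int f'(y)\chi_y(x)\,dy$. Let $\Lambda_n$ be either of the signed measures $G_n$ and $\pi_n-\pi$. Fubini's theorem gives
\begin{equation}\label{eq:koksma}
\sup_{f\in\HH}|\Lambda_n(f)|\le C|\Lambda_n(1)|+\int_\R R(y)\,|\Lambda_n(\chi_y)|\,dy .
\end{equation}
By \eqref{eq:single} or Lemma \ref{lem:erg}(iii), $E|\Lambda_n(1)|\to0$ and $E|\Lambda_n(\chi_y)|\to0$ for each $y$. Moreover $E|\Lambda_n(\chi_y)|\le C\|\chi_y\|+\pi(|\chi_y|)$ for $n$ large. This bound decays faster than any power of $|y|$, because $|\chi_y(x)|\le\one_{|x|\ge|y|}$ and all moments are bounded. By dominated convergence, the expectation of the right-hand side of \eqref{eq:koksma} tends to zero.
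\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Local asymptotic normality}

We use two classical facts. The first is the central limit theorem for stochastic integrals \citep[Chapter 1]{Kut}: if $H^n$ is predictable and $\int_0^{t_n}H^n_s(H^n_s)^\top ds$ converges in probability to a constant positive definite matrix $\Sigma$, then $\int_0^{t_n}H_s^n\,dW_s\toL\NN(0,\Sigma)$. Since $\pi_n(gg^\top)\toP I$, it gives
\begin{equation}\label{eq:Z}
Z_n\toL\NN(0,I).
\end{equation}
The second is Girsanov's formula \citep[Chapter III]{JS}: the laws $P^\theta_t$ and $P^\ts_t$ are equivalent, and
\[
\log\frac{dP^\theta_t}{dP^\ts_t}(X)=\int_0^tH_s\,dW_s-\frac12\int_0^tH_s^2\,ds,\qquad H_s=\frac{b_\theta-\bs}{\sigma}(X_s).
\]
It applies because $(b_\theta-\bs)/\sigma$ is locally bounded and both equations have unique non-explosive solutions.

\begin{prop}\label{prop:lan}
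Under Assumptions \ref{A1} to \ref{A5}, for every $u\in\R^d$ and $\theta_n=\ts+u/\sqrt{t_n}$,
\[
\log\frac{dP^{\theta_n}_{t_n}}{dP^\ts_{t_n}}(X)=u^\top Z_n-\frac12u^\top Iu+o_P(1).
\]
\end{prop}

\begin{proof}
Let $H^n$ be the integrand above for $\theta=\theta_n$, and let $\bar H^n_s=t_n^{-1/2}u^\top g(X_{t_{i-1}})$ for $s\in(t_{i-1},t_i]$. Taylor's formula gives $|H^n_s-t_n^{-1/2}u^\top g(X_s)|\le R(X_s)/t_n$. The entries of $g$ are tame, so $|g(y)-g(x)|^2\le|y-x|R(x)R(y)$. The Cauchy--Schwarz inequality and Lemma \ref{lem:erg}(i), (ii) then yield
\[
E\int_0^{t_n}(H^n_s-\bar H^n_s)^2\,ds\le C\big(t_n^{-1}+\sqrt{\Delta_n}\big)\to0 .
\]
We may therefore replace $H^n$ by $\bar H^n$ in Girsanov's formula, up to $o_P(1)$. The result is $u^\top Z_n-\frac12u^\top\pi_n(gg^\top)u$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:cons} and \ref{thm:clt} and of Corollary \ref{cor:glm}}

Adding and subtracting $\bs(X_{t_{i-1}})h_i$ in $Y_i$ gives the identity
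\begin{equation}\label{eq:contrast}
\frac{\ell_n(\theta)}{t_n}=G_n\Big(\frac{b_\theta}{\sigma^2}\Big)+\pi_n(q_\theta),\qquad q_\theta=\frac{\bs^2-(b_\theta-\bs)^2}{2\sigma^2}.
\end{equation}
By Assumptions \ref{A1} and \ref{A3}, the functions $b_\theta/\sigma^2$ and $q_\theta$, $\theta\in\Theta$, form a tame family. So do their second derivatives in $\theta$, for $\theta\in B$. Proposition \ref{prop:filter}(ii) thus gives
\begin{equation}\label{eq:unif}
\sup_{\theta\in\Theta}\Big|\frac{\ell_n(\theta)}{t_n}-\pi(q_\theta)\Big|\toP0,\qquad
\sup_{\theta\in B}\Big|\frac{\partial_\theta^2\ell_n(\theta)}{t_n}-\pi(\partial^2_\theta q_\theta)\Big|\toP0 .
\end{equation}
Both limits are continuous in $\theta$, by dominated convergence.

\begin{proof}[Proof of Theorem \ref{thm:cons}]
By Assumption \ref{A4}, $\ts$ is the only maximizer of $\pi(q_\theta)$. Let $\delta>0$. By compactness there is $\kappa>0$ such that $\pi(q_\theta)\le\pi(q_\ts)-2\kappa$ whenever $|\theta-\ts|\ge\delta$. If $|\hat\theta_n-\ts|\ge\delta$, the first supremum in \eqref{eq:unif} is at least $\kappa$, and the probability of this tends to zero.
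\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
At $\theta=\ts$ we have $\nabla_\theta q_\theta=0$ and $\partial_\theta^2q_\theta=-gg^\top$. Hence \eqref{eq:contrast} and Proposition \ref{prop:filter}(i) give
\[
t_n^{-1/2}\nabla_\theta\ell_n(\ts)=\sqrt{t_n}\,G_n(g/\sigma)=Z_n+O_P(\sqrt{t_n}\,\rho_n)+o_P(1).
\]
With probability tending to one, $\hat\theta_n\in B$. In that case $\nabla_\theta\ell_n(\hat\theta_n)=0$, so
\[
t_n^{-1/2}\nabla_\theta\ell_n(\ts)=I_n\sqrt{t_n}\,(\hat\theta_n-\ts),\qquad I_n=-\frac1{t_n}\int_0^1\partial_\theta^2\ell_n\big(\ts+s(\hat\theta_n-\ts)\big)\,ds .
\]
By \eqref{eq:unif} and Theorem \ref{thm:cons}, $I_n\toP I$. Together with \eqref{eq:Z}, this proves \eqref{eq:expansion}, and it proves asymptotic normality when $\sqrt{t_n}\,\rho_n\to0$.

Under this condition, Proposition \ref{prop:lan} shows that $\sqrt{t_n}(\hat\theta_n-\ts)$ and the log-likelihood ratio are jointly asymptotically normal, with covariance $I^{-1}Iu=u$. By Le Cam's third lemma \citep[Example 6.7]{vdV}, passing to $P^{\theta_n}_{t_n}$ shifts the limit law by this covariance. Thus $\sqrt{t_n}(\hat\theta_n-\theta_n)\toL\NN(0,I^{-1})$ under $P^{\theta_n}_{t_n}$, and $\hat\theta_n$ is regular. The convolution theorem \citep{Hajek} states that, given \eqref{eq:Z} and the expansion in Proposition \ref{prop:lan}, the limit law of every regular estimator is $\NN(0,I^{-1})*Q$ for some probability measure $Q$. Hence $\hat\theta_n$ is efficient.
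\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:glm}]
Note that $t_n\le n\Delta_n$. In case (i), $\rho_n\le C\Delta_n+m_n$, and the claim follows. In case (ii), let $\bar m_n=\int_{|z|\le3v_n/\gm}|z|\,\nu(dz)$ and $\bar\lambda_n=\nu(|z|\ge3v_n/\gm)$. For $n$ large we have $\Delta_n\le r_n$, so $\Delta_n(\lambda_n-\bar\lambda_n)\le\bar m_n$. Both $\bar m_n$ and $\Delta_n\bar\lambda_n$ tend to zero. Therefore, for $n$ large,
\[
\rho_n\le\Delta_n+2\bar m_n+\Delta_n\bar\lambda_n\le\Delta_n+2\bar m_n^{1-\eps/2}+\Delta_n^{1-2\eps}\bar\lambda_n^{1-\eps/2}.
\]
After multiplication by $\sqrt{n\Delta_n}$, each of the last three terms tends to zero by hypothesis.
\end{proof}

\section{Proofs for the jump filter}\label{sec:filterproofs}

In the next lemma, $U$ stands for the continuous part of an increment, $S$ and $J$ for the contributions of the small and the large jumps, and $N$ for the number of large jumps.

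\begin{lem}[pathwise inequality]\label{lem:path}
Let $v>0$, let $N\ge0$ be an integer, and let $y=U+S+J$ with $U,S,J\in\R$. Suppose that $J=0$ if $N=0$, and that $|J|\ge2v$ if $N=1$. Then $D=y\one_{|y|\le v}-U\one_{N=0}$ satisfies
\[
|D|\le2|S|+|U|\one_{|U|\ge v/2}+v\one_{N\ge2}.
\]
\end{lem}

\begin{proof}
If $N\ge2$, then $|D|\le v$. If $N=0$ and $|y|\le v$, then $D=S$. If $N=1$ and $|y|>v$, then $D=0$. Two cases remain: $N=0$ with $|y|>v$, and $N=1$ with $|y|\le v$. In both, $|U|+|S|\ge v$ and $|D|\le|U|+|S|$. The first of these inequalities shows that $|U|\ge v/2$ or $|U|\le|S|$, and the bound follows from the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
By the Markov property, it suffices to treat an interval $[0,h]$ with $h\le\Delta_n$ and $X_0=x$. We write $E=E_x$, $R=R(x)$, $v=v_n$, and $\eta$ for the error on this interval. We take $n$ so large that $\Delta_n\le1$ and $r_n\le1$.

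Let $N$ be the number of large jumps of $L$ in $(0,h]$. It is independent of $W$ and Poisson with mean $h\lambda_n$. Write $y=X_h-x=U+S+J$, where
\[
U=\int_0^h\bs(X_s)\,ds+\int_0^h\sigma(X_s)\,dW_s,\qquad S=\int_0^h\!\int_{|z|<r_n}\gamma(X_{s-})z\,\mu(ds,dz).
\]
If $N=0$, then $J=0$, and if $N=1$, then $|J|\ge\gm r_n=2v$. So Lemma \ref{lem:path} applies. We bound the $k$-th moments of its three terms, for $k=1,2$, using Lemma \ref{lem:erg}(i).

First, compensation of $\mu$ gives $E|S|\le Rhm_n$ and $ES^2\le Rh\big(\int_{|z|<r_n}z^2\nu(dz)+hm_n^2\big)\le Rhm_n$. Second, the Burkholder--Davis--Gundy inequality gives $E|U|^q\le Rh^{q/2}$ for $q\ge2$. Taking $p=2/\eps$, we get
\[
E\big[|U|^k\one_{|U|\ge v/2}\big]\le(2/v)^pE|U|^{k+p}\le Rh\,\Delta_n^{k/2-1+p\eps}\le Rh\Delta_n .
\]
Third, $v^kP(N\ge2)\le v(h\lambda_n)^2\le Ch\Delta_n\lambda_n$ by \eqref{eq:markov}. Altogether,
\begin{equation}\label{eq:D}
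E|D|+ED^2\le Rh\rho_n .
\end{equation}

Now freeze the coefficients. We have $U=\xi+A+M$, where
\[
\xi=\bs(x)h+\sigma(x)W_h,\qquad A=\int_0^h\big(\bs(X_s)-\bs(x)\big)ds,\qquad M=\int_0^h\big(\sigma(X_s)-\sigma(x)\big)dW_s ,
\]
and hence
\[
\eta=y\one_{|y|\le v}-\xi=D+(A+M)\one_{N=0}-\xi\one_{N\ge1}.
\]
Lemma \ref{lem:erg}(ii) and the Lipschitz conditions give $|EA|\le Rh^2$, $EA^2\le Rh^3$ and $EM^2\le Rh^2$. Also $\xi$ is independent of $N$, $E\xi^2\le Rh$ and $P(N\ge1)\le h\lambda_n$. With \eqref{eq:D}, these bounds yield $E\eta^2\le Rh\rho_n$.

Finally, $W$ remains a Brownian motion in the filtration $\F_t\vee\sigma(L)$, in which $N$ is known at time $0$. Thus $E[M\one_{N=0}]=0$, and
\[
E\eta=ED+EA-E[A\one_{N\ge1}]-\bs(x)h\,P(N\ge1).
\]
By the Cauchy--Schwarz inequality, $|E[A\one_{N\ge1}]|\le Rh^2\sqrt{\lambda_n}\le Rh^2(1+\lambda_n)$. So each of the four terms is at most $Rh\rho_n$ in modulus.
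\end{proof}

\section{Auxiliary results}\label{sec:aux}

It remains to prove Lemma \ref{lem:erg}. The generator of $X$ is
\[
\A f(x)=\bs(x)f'(x)+\tfrac12\sigma^2(x)f''(x)+\int\big(f(x+\gamma(x)z)-f(x)\big)\,\nu(dz).
\]

\begin{proof}[Proof of Lemma \ref{lem:erg}]
(i) Let $V(x)=x^q$ with $q\geq2$ even. By the binomial formula and Assumption \ref{A2}, $\A V(x)=qx^{q-1}\bs(x)+o(x^q)$ as $|x|\to\infty$. Hence, for some $c>0$,
\begin{equation}\label{eq:lyap}
\A V\le C-cV .
\end{equation}
By It\^o's formula, $e^{ct}(V(X_t)-C/c)$ is a local supermartingale. It is bounded below on bounded time intervals, so it is a supermartingale, and $E_xV(X_t)\le V(x)+C/c$.

(ii) If $f\in C^2$ and $|f''|\le R$, then $|\A f|\le R$. Dynkin's formula and (i) give $|E_xf(X_t)-f(x)|\le tR(x)$. Apply this to $\bs$, to $y\mapsto y$ and to $y\mapsto y^2$.

(iii) Let $X$ and $\tilde X$ start from $x$ and $\tilde x$ and be driven by $(W,L)$ and $(-W,L)$. Denote the generator of the pair by $\A_2$. Put $K=\operatorname{Lip}(\bs)+\operatorname{Lip}(\gamma)\int|z|\nu(dz)$ and
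\[
\phi(w)=\int_0^w\exp\Big(-s-\frac{Ks^2}{4\alpha}\Big)ds .
\]
This function is increasing, concave and bounded by $1$. Since $\sigma$ has constant sign, $(\sigma(x)+\sigma(\tilde x))^2\ge4\alpha$. For $w=|x-\tilde x|>0$, bounding the jump term by concavity, we obtain
\[
\A_2\,\phi(|x-\tilde x|)\le2\alpha\phi''(w)+Kw\phi'(w)=-2\alpha\phi'(w).
\]
Let $\Phi(x,\tilde x)=x^2+\tilde x^2+a\,\phi(|x-\tilde x|)$. By \eqref{eq:lyap} with $q=2$, off the diagonal,
\[
\A_2\Phi\le2C-c(x^2+\tilde x^2)-2\alpha a\,\phi'(|x-\tilde x|)\le-1
\]
if $a$ is large enough, because $\phi'$ is positive and bounded away from zero on compact sets.

Let $\tau_k=\inf\{t:|X_t-\tilde X_t|<1/k\}$ and $\tau=\lim_k\tau_k$. It\^o's formula applies to $\Phi$ up to time $\tau_k$, since the pair stays away from the diagonal before $\tau_k$ and its jumps have finite variation. As $\Phi\ge0$, it gives $E\tau_k\le\Phi(x,\tilde x)$, whence $E\tau\le\Phi(x,\tilde x)$. At time $\tau$ the two processes have the same value or the same left limit. In the second case they also make the same jump, so $X_\tau=\tilde X_\tau$ in both cases. By the strong Markov property, in total variation,
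\[
\|P_t(x,\cdot)-P_t(\tilde x,\cdot)\|_{TV}\le P(\tau>t)\le(x^2+\tilde x^2+a)/t .
\]
Integrating in $\tilde x$ against $P_s(x,\cdot)$ and using (i), we find $\|P_t(x,\cdot)-P_{t+s}(x,\cdot)\|_{TV}\le R(x)/t$ for all $s\geq0$. So $P_t(x,\cdot)$ converges to a law $\pi$, which does not depend on $x$, and $\|P_t(x,\cdot)-\pi\|_{TV}\le R(x)/t$. It follows that $\pi$ is the unique invariant law. Its moments are finite by (i).

If $f$ is bounded and $\pi(f)=0$, the last bound and (i) give $|Ef(X_s)f(X_t)|\le C/(1+|t-s|)$. Once $\Delta_n\le1$, it follows that
\[
E\,\pi_n(f)^2\le\frac C{t_n^2}\int_0^{t_n}\!\!\int_0^{t_n}\frac{ds\,dt}{1+|t-s|}\longrightarrow0 .
\]
This settles the case of bounded $f$. If $f$ has polynomial growth, truncate it to $[-k,k]$. By the moment bounds, this changes $E|\pi_n(f)-\pi(f)|$ by at most $C/k$, uniformly in $n$.
\end{proof}

\end{document}
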